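\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\newcommand{\mc}{\mathcal}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\pl}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dv}{\mathrm{dv}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\ric}{Ric}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{A short proof of boundary uniqueness for Einstein manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guillarmou and S\'a Barreto proved that a compact connected Einstein manifold is determined by its Dirichlet-to-Neumann map on any open piece of the boundary. We give a short proof based on one energy computation, Bochner's formula and Aronszajn's unique continuation theorem. It uses neither real analyticity nor pseudodifferential operators. The method also yields their theorem on the scattering map of even-dimensional conformally compact Einstein manifolds.
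\end{abstract}
\maketitle

\section{Introduction}

This note gives simpler proofs of the two uniqueness theorems of Guillarmou and S\'a Barreto \cite{GS}. The first concerns compact manifolds with boundary, and the second conformally compact manifolds. Throughout, manifolds and metrics are smooth, $X$ is the interior of $\bar X$, $\dim X=n+1$, and $\Delta=\operatorname{div}\operatorname{grad}$.

Let $(\bar X,g)$ be a compact connected Riemannian manifold with boundary. For $f\in C^\infty(\pl\bar X)$, let $u^f$ be the solution of
\begin{equation}\label{dirichlet}
\Delta u^f=0,\qquad u^f|_{\pl\bar X}=f .
\end{equation}
The Dirichlet-to-Neumann (DN) map is $\mc Nf=-\pl_tu^f|_{t=0}$, where $t$ is the distance to the boundary. We say that two manifolds \emph{share} $\Gamma$ if $\Gamma$ is a nonempty open subset of both boundaries and inherits the same smooth structure from each. Functions in $C_0^\infty(\Gamma)$ are extended by zero to both boundaries. The main theorem is the following.

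\begin{theo}\label{th1}
Let $(\bar X_i,g_i)$, $i=1,2$, be compact connected manifolds of dimension $n+1\geq3$ which share $\Gamma$ and satisfy $\ric(g_i)=\la g_i$ for some $\la\in\rr$. If $\mc N_1f=\mc N_2f$ on $\Gamma$ for all $f\in C_0^\infty(\Gamma)$, then there is a diffeomorphism $J:\bar X_1\to\bar X_2$ with $J^*g_2=g_1$ and $J|_\Gamma={\rm Id}$.
\end{theo}

The restriction on the dimension is tacit in \cite{GS}, and it is necessary. Indeed the two caps bounded by a small circle on the round $2$-sphere have the same DN map.

Next let $(X,g)$ be conformally compact. This means that $\bar X$ is compact and that $\rho^2g$ extends to a smooth metric on $\bar X$, where $\rho$ is a boundary defining function. Assume that $\ric(g)=-ng$ and that $n+1$ is even, and take $\rho$ \emph{geodesic}, that is $|d\rho|_{\rho^2g}=1$ near the boundary. Then \eqref{dirichlet} still has a unique solution $u^f\in C^\infty(\bar X)$, see \cite{GZ}. The scattering map associated with $\rho$ is $\mc Sf=\frac1{n!}\pl_\rho^nu^f|_{\rho=0}$.

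\begin{theo}\label{th2}
Let $(X_i,g_i)$, $i=1,2$, be connected conformally compact manifolds of even dimension $n+1$ which share $\Gamma$ and satisfy $\ric(g_i)=-ng_i$. Suppose that, for some geodesic defining functions $\rho_i$, we have $\mc S_1f=\mc S_2f$ on $\Gamma$ for all $f\in C_0^\infty(\Gamma)$. Then there is a diffeomorphism $J:\bar X_1\to\bar X_2$ with $J^*g_2=g_1$ in $X_1$ and $J|_\Gamma={\rm Id}$.
\end{theo}

Theorem \ref{th1} was conjectured by Lassas and Uhlmann \cite{LaU}. The proof in \cite{GS} starts from the full symbol of $\mc N$, which gives the Taylor series of the metric at $\Gamma$ \cite{LeU}. It obtains a local isometry from Mazzeo's theorem on degenerate elliptic operators \cite{Ma}, and shows that this isometry preserves the Green functions. It then invokes the analyticity of Einstein metrics \cite{DK} and the argument of Lassas, Taylor and Uhlmann \cite{LTU}, which embeds both manifolds in a Sobolev space.

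Lassas, Liimatainen and Salo \cite{LLS} later found a more direct treatment of the analytic case. They continue the harmonic functions analytically, and afterwards recover the metric from them. A recent preprint \cite{OA} announces uniqueness for all smooth metrics on a given manifold, by a much longer argument which we do not use.

Our starting point is that the local and global parts of the problem are the same step. In coordinates formed from the functions $u^f$, Bochner's formula is an elliptic system for the metric. Aronszajn's theorem, applied to this system at a point of $\Gamma$, produces a local isometry. Applied at an interior point, it extends that isometry. Since the metric is carried along, there is nothing to recover at the end, and analyticity plays no role. The system has order two, so only the first and second fundamental forms of $\Gamma$ are needed. We read both from the energy of one explicit function.

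The proof of Theorem \ref{th1} is Section \ref{compact}. Apart from textbook facts (the Dirichlet problem, the maximum principle with Hopf's lemma, Hardy's inequality and Bochner's formula), it quotes only Aronszajn's theorem.

Theorem \ref{th2} is proved in Section \ref{cc}. There we also quote three general facts about asymptotically hyperbolic manifolds, including the principal symbol of $\mc S$. An integration by parts replaces the formula of \cite{JS} for the symbol of $\mc S_1-\mc S_2$, on which \cite{GS} relies. We also treat $n=1$, which the argument of \cite{GS} leaves aside.

\section{Acknowledgments}

Several ideas below are borrowed. The boundary charts of Lemmas \ref{start} and \ref{start2}, and the use of Mazzeo's theorem in the second of these, come from \cite{GS}. Matching points through the values of the $u^f$, and using the $u^f$ as charts at a limit point, come from \cite{LLS}, which is the closest earlier work for the global step and also treats surfaces in this way. A similar global scheme appears in \cite{OA}. Lemma \ref{runge} is a known consequence of the duality argument of Lax and Malgrange \cite{Lax,Mal}, see \cite{LLS}.

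The conclusion of Lemma \ref{forms} is contained in \cite{LeU}. Our proof is in the tradition of the oscillating test functions of \cite{KV,Br,NT,KY}. The use of Bochner's formula in harmonic coordinates is classical \cite{Pe}. The recursion in Lemma \ref{taylor} is that of Fefferman and Graham \cite{FG}, and \eqref{aless} is a localized form of Alessandrini's identity \cite{Al}. Unique continuation for Einstein metrics without a DN map is due to Biquard \cite{Bi} and to Anderson and Herzlich \cite{AH}; their results are not needed here.

\section{Einstein manifolds with boundary}\label{compact}

We work under the hypotheses of Theorem \ref{th1}, and drop the index $i$ when only one manifold is involved.

\subsection{The DN map at high frequency}
The normal geodesics identify a collar of the boundary with $[0,\eps)_t\times\pl\bar X$, and there $g=dt^2+h(t)$. Put $h=h(0)$ and $\kappa=\frac12\pl_th(0)$. We use $h$ to take traces and raise indices.

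\begin{lem}\label{forms}
On $\Gamma$ we have $h_1=h_2$ and $\kappa_1=\kappa_2$.
\end{lem}

\begin{proof}
Take coordinates $y$ on an open set $V\subset\Gamma$ and fix $\xi\in\rr^n\setminus\{0\}$. Put $\omega(y)=|\xi|_h$ and $e_\tau=e^{\ii\tau\xi\cdot y}$ for $\tau\geq1$. Let $\chi\in C_0^\infty([0,\eps))$ equal $1$ near $0$. For real $a\in C_0^\infty(V)$ set
\[
v_a=\chi(t)\,a(y)\,e_\tau\,e^{-\tau t\omega(y)},\qquad u_a=u^{ae_\tau},\qquad r_a=v_a-u_a .
\]
The phase $\Phi=\ii\xi\cdot y-t\omega$ satisfies $\langle d\Phi,d\Phi\rangle=O(t)$, the pairing being bilinear. Hence $|\Delta v_a|\leq C(\tau^2t+\tau)e^{-c\tau t}$, and so $\|t\Delta v_a\|_{L^2}\leq C\tau^{-1/2}$. As $r_a$ vanishes on the boundary, Hardy's inequality in the collar gives
\[
\|dr_a\|^2_{L^2}=-\int\bar r_a\,\Delta v_a\,\dv_g\leq C\tau^{-1/2}\|dr_a\|_{L^2}.
\]
Thus $\|dr_a\|^2_{L^2}=O(\tau^{-1})$. Let $b\in C_0^\infty(V)$ also be real. The forms $du_a,du_b$ are $L^2$-orthogonal to $dr_a,dr_b$, so the error enters the energy only quadratically:
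\begin{equation}\label{energy}
\int_V\mc N(ae_\tau)\,b\bar e_\tau\,\dv_h=\int\langle du_a,d\bar u_b\rangle\,\dv_g=\int\langle dv_a,d\bar v_b\rangle\,\dv_g+O(\tau^{-1}).
\end{equation}
The region where $\chi\neq1$ contributes an exponentially small amount. Where $\chi=1$,
\[
\re\langle dv_a,d\bar v_b\rangle=\Big(\tau^2ab\,\big(\omega^2+|\xi|^2_{h(t)}\big)+O(1+\tau^2t^2)\Big)e^{-2\tau t\omega}.
\]
Moreover $|\xi|^2_{h(t)}=\omega^2-2t\kappa(\xi,\xi)+O(t^2)$ and $\dv_g=(1+t\tr\kappa+O(t^2))\,dt\,\dv_h$. Integrating in $t$, we find that the real part of \eqref{energy} is
\[
\int_Vab\,\Big(\tau\omega+\frac12\Big(\tr\kappa-\frac{\kappa(\xi,\xi)}{\omega^2}\Big)\Big)\dv_h+O(\tau^{-1}).
\]
Now $b\,\dv_h$ is an arbitrary real test density. Therefore, as distributions on $V$,
\[
\re\big(\bar e_\tau\,\mc N(ae_\tau)\big)=a\,\Big(\tau\omega+\frac12\Big(\tr\kappa-\frac{\kappa(\xi,\xi)}{\omega^2}\Big)\Big)+o(1),\qquad\tau\to\infty .
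\]
The left side is the same for both manifolds, for all $a$ and $\xi$. The coefficient of $\tau$ gives $h_1=h_2$. The constant term then gives $L=(\tr L)h$ for $L=\kappa_1-\kappa_2$. Taking the trace, $(n-1)\tr L=0$, and so $L=0$.
\end{proof}

\subsection{Bochner's formula and unique continuation}
We use the following theorem of Aronszajn, in its vector-valued form.

\begin{theo}[\cite{Ar}]\label{uc}
Let $\Omega\subset\rr^{n+1}$ be open and connected, and let $(A^{\mu\nu})$ be a smooth, real, positive definite symmetric matrix on $\Omega$. Suppose that $w\in H^2_{\rm loc}(\Omega,\rr^N)$ satisfies, with $C$ locally bounded,
\[
|A^{\mu\nu}\pl_\mu\pl_\nu w|\leq C(|w|+|\pl w|).
\]
If $w$ vanishes on a nonempty open set, then $w=0$.
\end{theo}

The conclusion also holds on a half-ball $\{|x|<R,\ x^0\geq0\}$, if $A$, $w$ and $C$ are smooth there and $w=\pl w=0$ on the face $x^0=0$. To see this, extend $A$ smoothly across the face and extend $w$ by zero.

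\begin{lem}\label{rigid}
Let $\Omega$ be a ball or a half-ball. For $i=1,2$, let $g_i$ be a metric on $\Omega$ with $\ric(g_i)=\la g_i$ for which the coordinates $x^0,\dots,x^n$ are harmonic, and let $u_i$ be a smooth $g_i$-harmonic function. Suppose that $(g_1,u_1)$ and $(g_2,u_2)$ agree on a nonempty open set, or agree modulo $O((x^0)^2)$ at the face. Then they agree on $\Omega$.
\end{lem}

\begin{proof}
Let $A^{\alpha\beta}=\langle dx^\alpha,dx^\beta\rangle$ be the inverse metric. The coordinates are harmonic, so $\Delta=A^{\mu\nu}\pl_\mu\pl_\nu$. Bochner's formula on an Einstein manifold reads
\begin{equation}\label{bochner}
\Delta\langle du,dv\rangle=2\langle\nabla^2u,\nabla^2v\rangle+2\la\langle du,dv\rangle+\langle d\Delta u,dv\rangle+\langle du,d\Delta v\rangle .
\end{equation}
Take $u=x^\alpha$ and $v=x^\beta$. The last two terms vanish, and the components of $\nabla^2x^\alpha$ are Christoffel symbols up to sign. Hence $A^{\mu\nu}\pl_\mu\pl_\nu A=Q(A,\pl A)$, where the smooth function $Q$ depends only on $n$ and $\la$. The difference $w=A_1-A_2$ then satisfies, locally uniformly,
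\[
A_1^{\mu\nu}\pl_\mu\pl_\nu w=Q(A_1,\pl A_1)-Q(A_2,\pl A_2)-w^{\mu\nu}\pl_\mu\pl_\nu A_2=O(|w|+|\pl w|).
\]
Theorem \ref{uc} gives $g_1=g_2$. Now $u_1-u_2$ is harmonic, so it vanishes by the same theorem.
\end{proof}

The next lemma supplies harmonic charts at interior points.

\begin{lem}\label{runge}
The functions $u^f$, $f\in C_0^\infty(\Gamma)$, separate the points of $X$, and their differentials span $T_p^*X$ at every $p\in X$.
\end{lem}

\begin{proof}
Otherwise all the $u^f$ are annihilated by a nonzero distribution $\sigma$, which is either $\delta_p-\delta_q$ or a directional derivative of $\delta_p$. Solve $\Delta\varphi=\sigma$ with $\varphi|_{\pl\bar X}=0$. Then $\varphi$ is smooth on $\bar X\setminus\supp\sigma$, and Green's formula gives
\[
0=\sigma(u^f)=-\int_\Gamma f\,\pl_t\varphi\,\dv_h\qquad\text{for all }f\in C_0^\infty(\Gamma).
\]
So $\varphi$ has zero Cauchy data on $\Gamma$. By Theorem \ref{uc} it vanishes on the connected set $X\setminus\supp\sigma$. Thus $\varphi$ is a finite sum of derivatives of Dirac masses, and $\Delta\varphi$ is either zero or of order at least two. But $\sigma$ is nonzero and has order at most one.
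\end{proof}

\subsection{Reconstruction near the boundary}
Call $(p,q)\in X_1\times X_2$ a \emph{matched pair} if there is an isometry $F$ from a neighbourhood of $p$ onto a neighbourhood of $q$ such that
\[
F(p)=q,\qquad u_2^f\circ F=u_1^f\quad\text{for all }f\in C_0^\infty(\Gamma).
\]

\begin{lem}\label{start}
There exists a matched pair.
\end{lem}

\begin{proof}
Fix $y_*\in\Gamma$, and choose $f_1,\dots,f_n\in C_0^\infty(\Gamma)$ forming coordinates on $\Gamma$ centred at $y_*$. Let $f_0\in C_0^\infty(\Gamma)$ be nonnegative, not identically zero, and zero near $y_*$. Then $u_i^{f_0}>0$ in $X_i$, and $\pl_tu_i^{f_0}(y_*)>0$ by Hopf's lemma. Hence
\[
x_i=(u_i^{f_0},\dots,u_i^{f_n})
\]
is a harmonic chart from a neighbourhood of $y_*$ in $\bar X_i$ onto a half-ball $\Omega$. We take the same $\Omega$ for $i=1,2$.

We compare the two manifolds in the collar coordinates $(t,y)$ over $\Gamma$. By Lemma \ref{forms}, $g_1-g_2=O(t^2)$. The functions $u_1^f$ and $u_2^f$ have the same Cauchy data, and a harmonic function satisfies $\pl_t^2u=-(\tr\kappa)\pl_tu-\Delta_hu$ at $t=0$. Therefore $u_1^f-u_2^f=O(t^3)$ for every $f\in C_0^\infty(\Gamma)$. In particular $x_2^{-1}\circ x_1={\rm Id}+O(t^3)$.

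It follows that $(g_1,u_1^f)$ and $(g_2,u_2^f)$, transported to $\Omega$ by $x_1$ and $x_2$, agree modulo $O((x^0)^2)$. By Lemma \ref{rigid} they agree on $\Omega$. So $F=x_2^{-1}\circ x_1$ matches every interior point of its domain.
\end{proof}

\subsection{Proof of Theorem \ref{th1}}

\begin{prop}\label{global}
If there is a matched pair, then there is an isometry $J$ of $X_1$ onto $X_2$ with $u_2^f\circ J=u_1^f$ for all $f\in C_0^\infty(\Gamma)$.
\end{prop}

\begin{proof}
By Lemma \ref{runge}, each point of a matched pair determines the other. So the matched pairs form the graph of an injective local isometry $J:U\to X_2$, where $U\subset X_1$ is open and nonempty. We show that $U$ is closed.

Let $p_k\in U$ converge to $p\in X_1$. After passing to a subsequence, $J(p_k)$ converges to some $q\in\bar X_2$. By continuity,
\begin{equation}\label{limit}
u_2^f(q)=u_1^f(p)\qquad\text{for all }f\in C_0^\infty(\Gamma).
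\end{equation}
If $q$ were a boundary point, we could choose $f\geq0$, not identically zero, with $f(q)=0$. The left side of \eqref{limit} would vanish, while the right side would be positive by the strong maximum principle. Hence $q\in X_2$.

Use Lemma \ref{runge} to choose $f_0,\dots,f_n$ so that the $du_1^{f_\alpha}(p)$ are independent, and put $x_i=(u_i^{f_0},\dots,u_i^{f_n})$. The Gram matrices $\langle dx_i^\alpha,dx_i^\beta\rangle_{g_i}$ agree at $p_k$ and $J(p_k)$, hence at $p$ and $q$. So the $dx_2^\alpha(q)$ are independent as well. Thus $x_1$ and $x_2$ are harmonic charts from neighbourhoods of $p$ and $q$ onto one ball $\Omega$, centred at $x_1(p)=x_2(q)$.

For large $k$ we have $J=x_2^{-1}\circ x_1$ near $p_k$. So $(g_1,u_1^f)$ and $(g_2,u_2^f)$, read in these charts, agree on a nonempty open subset of $\Omega$. By Lemma \ref{rigid} they agree on $\Omega$, and $(p,q)$ is matched.

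Since $X_1$ is connected, $U=X_1$. Exchanging the two manifolds shows that $J$ is onto.
\end{proof}

Lemma \ref{start} and Proposition \ref{global} give an isometry $J:X_1\to X_2$, and it remains to extend it to the boundary. The distance $t(p)$ is the infimum of the lengths of the paths in $X$ which start at $p$ and leave every compact subset of $X$. So $J$ preserves $t$ and commutes with the flow of $\nabla t$. In thin collars it therefore has the form $(t,y)\mapsto(t,j(y))$, where $j$ is a diffeomorphism between the boundaries. This formula extends $J$ to a diffeomorphism $\bar X_1\to\bar X_2$.

Finally, $u_2^f\circ J=u_1^f$ gives $f\circ j=f$ for all $f\in C_0^\infty(\Gamma)$, so $j={\rm Id}$ on $\Gamma$. \qed

\medskip
\noindent\textsl{Remark.} One need not assume that the two Einstein constants are equal. Lemma \ref{forms} does not use the Einstein equation, and the Gauss equation gives $(n-1)\la={\rm Scal}(h)+|\kappa|^2-(\tr\kappa)^2$.

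\section{Conformally compact Einstein manifolds}\label{cc}

We now work under the hypotheses of Theorem \ref{th2}, so $n$ is odd. The continuation argument will be unchanged. The work lies in finding a first matched pair.

\subsection{The scattering map}
In the collar defined by $t=\rho$ we have $g=t^{-2}(dt^2+h(t))$. Write $h=h(0)$, and denote $\pl_t$ by a prime. Then
\begin{equation}\label{laplace}
\Delta=t^2\Big(\pl_t^2+\tfrac12\tr_{h(t)}(h')\,\pl_t+\Delta_{h(t)}\Big)+(1-n)\,t\pl_t ,
\end{equation}
and consequently, for smooth $\phi(y)$ and real $m$,
\begin{equation}\label{indicial}
\Delta(t^m\phi)=m(m-n)\,t^m\phi+O(t^{m+1}).
\end{equation}
We quote three facts.
\begin{enumerate}
\item[(a)] $\mc S$ is a pseudodifferential operator with principal symbol $c_n|\xi|_h^n$, where $c_n\neq0$ depends only on $n$ \cite{JS,GZ}.
\item[(b)] For $\theta\in C_0^\infty(X)$ there is a solution $G\theta\in\rho^nC^\infty(\bar X)$ of $\Delta G\theta=-\theta$ \cite{MM}. By a local parametrix, this extends to compactly supported distributions $\theta$, with $G\theta\in\rho^nC^\infty$ near the boundary.
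\item[(c)] Let $w$ be a smooth $\rr^N$-valued function near $y_*\in\pl\bar X$. If $w=O(t^\infty)$ and $|\Delta w|\leq C(|w|+|dw|_g)$, then $w=0$ near $y_*$ \cite[Cor.~11]{Ma}.
\end{enumerate}

Consider a function which is harmonic near the boundary and smooth up to it. By \eqref{indicial}, it is $O(t^n)$ on any open piece of the boundary where it vanishes. If it is $O(t^{n+1})$ there, then it is $O(t^\infty)$, and by (c) it is zero nearby.

It follows that \emph{Lemma \ref{runge} remains true}. Indeed, take $\varphi=-G\sigma$ in its proof. Green's formula on $\{\rho\geq\delta\}$ gives, as $\delta\to0$,
\[
0=\sigma(u^f)=-n\int_\Gamma f\,(t^{-n}\varphi)|_{t=0}\,\dv_h .
\]
So $\varphi=O(t^{n+1})$ over $\Gamma$, hence $\varphi=0$ near $\Gamma$, and the proof ends as before.

By (a), $h_1(0)=h_2(0)$ on $\Gamma$. We also have, over $\Gamma$ and for $f\in C_0^\infty(\Gamma)$,
\begin{equation}\label{transfer}
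h_1(t)-h_2(t)=O(t^m)\quad\Longrightarrow\quad u_1^f-u_2^f=O(t^{m+1}).
\end{equation}
To see this, note that $\Delta_1(u_1^f-u_2^f)=(\Delta_2-\Delta_1)u_2^f=O(t^{m+1})$ by \eqref{laplace}. The coefficients of $t^0$ and $t^n$ in $u_1^f-u_2^f$ vanish by hypothesis. The others, up to order $m$, vanish in turn by \eqref{indicial}.

\subsection{The Taylor series of the metric}

\begin{lem}\label{taylor}
If $n\geq3$, then $h_1(t)-h_2(t)=O(t^\infty)$ over $\Gamma$.
\end{lem}

\begin{proof}
Suppose that $h_1(t)-h_2(t)=t^mL+O(t^{m+1})$ with $m\geq1$. We must show that $L=0$. The tangential and normal parts of $\ric(g)=-ng$ are (see \cite{Gr,FG})
\begin{gather*}
th''+(1-n)h'-(\tr h')h-th'h^{-1}h'+\tfrac t2(\tr h')h'-2t\ric(h)=0,\\
t\tr h''-\tr h'-\tfrac t2|h'|^2=0,
\end{gather*}
where in these two lines $h$ stands for $h(t)$. Subtract the equations for the two metrics and take the coefficient of $t^{m-1}$. This gives
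\[
(m-n)L=(\tr L)h,\qquad(m-2)\tr L=0 .
\]
The trace of the first relation is $(m-2n)\tr L=0$. Since $2n\neq2$, we get $\tr L=0$, and then $L=0$ unless $m=n$. Assume from now on that $m=n$.

\smallskip
\noindent\textsl{An approximate solution.}
Take $V,\xi,\omega,e_\tau,\chi,a$ as in Lemma \ref{forms}. Let $K$ be the decaying solution of $sK''+(1-n)K'=sK$ with $K(0)=1$. It is a multiple of $s^{n/2}K_{n/2}(s)$, with $K_{n/2}$ the modified Bessel function. As $n$ is odd, $K$ is a polynomial times $e^{-s}$. Put
\[
v=\chi(t)\,a(y)\,e_\tau\,K(\tau t\omega(y)),\qquad u_i=u_i^{ae_\tau}.
\]
When \eqref{laplace} is applied to $v$, the leading terms cancel by the equation for $K$. What remains satisfies
\[
|\Delta_iv|\leq Cte^{-c\tau t}\leq C\tau^{-1/2}t^{1/2}.
\]
By \eqref{indicial}, $\Delta\rho^{1/2}\leq-c\rho^{1/2}$ near the boundary. So for a suitable $\theta\in C_0^\infty(X)$, the function $B=\rho^{1/2}+G\theta$ satisfies $\Delta B\leq-c\rho^{1/2}$ on $X$, and $B=O(\rho^{1/2})$. The maximum principle gives $|u_i-v|\leq C\tau^{-1/2}B$.

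Let $\pl$ denote the gradient in the coordinates $(t,y)$. Interior estimates on $g_i$-balls of fixed radius, where the geometry is uniformly bounded, now give
\begin{equation}\label{approx}
|u_i-v|+t|\pl(u_i-v)|\leq C\tau^{-1/2}t^{1/2}.
\end{equation}

\smallskip
\noindent\textsl{An integral identity.}
In the collar $\operatorname{div}(\gamma_i\pl u_i)=0$, with the Euclidean divergence and
\[
\gamma_i=t^{1-n}\sqrt{\det h_i(t)}\,\big(1\oplus h_i(t)^{-1}\big).
\]
Let $\eta\in C_0^\infty([0,\eps)\times V)$ be real and equal to $1$ near $\supp v$. Consider the vector field $Y=\bar u_1\gamma_2\pl u_2-u_2\gamma_1\pl\bar u_1$. For fixed $\tau$ we have $u_1-u_2=O(t^{n+1})$ by \eqref{transfer}. So the $t$-component of $Y$ is
\[
t^{1-n}\sqrt{\det h_1(t)}\,(\bar u_1\pl_tu_1-u_1\pl_t\bar u_1)+O(t),
\]
and its real part is $O(t)$. The divergence theorem for $\re(\eta Y)$ thus has no boundary term, and gives
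\begin{equation}\label{aless}
\re\int\eta\,(\gamma_1-\gamma_2)(\pl u_2,\pl\bar u_1)\,dt\,dy=\re\int Y\cdot\pl\eta\,dt\,dy .
\end{equation}

We let $\tau\to\infty$, starting with the right side. Choose $f_*\in C_0^\infty(V)$ with $f_*\geq|a|$ and with support disjoint from $\supp\pl\eta$. The maximum principle gives $|u_i|\leq u_i^{f_*}$, and $u_i^{f_*}=O(t^n)$ near $\supp\pl\eta$. With interior estimates, this shows that $Y$ is bounded on $\supp\pl\eta$, uniformly in $\tau$. There $v=0$, so $Y\to0$ pointwise by \eqref{approx}. Hence the right side of \eqref{aless} tends to $0$.

For the left side, $\tr L=0$ implies
\[
\gamma_1-\gamma_2=-t\sqrt{\det h}\,\big(0\oplus h^{-1}Lh^{-1}\big)+O(t^2).
\]
We have $|\pl v|\leq C\tau e^{-c\tau t}$. On $\supp\eta$, therefore, $\int t|\pl v|^2=O(1)$ and $\int t^2|\pl v|^2=O(\tau^{-1})$, while $\int t|\pl(u_i-v)|^2=O(\tau^{-1})$ by \eqref{approx}. So in the limit we may replace both $u_i$ by $v$ and drop the term $O(t^2)$. Since $\pl_yv=\ii\tau\xi v+O(e^{-c\tau t})$, we obtain
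\[
\int_0^\infty sK(s)^2\,ds\cdot\int_Va^2\,\frac{L(\xi,\xi)}{\omega^2}\,\dv_h=0 .
\]
This holds for all $a$ and $\xi$, so $L=0$.
\end{proof}

\subsection{Reconstruction near the boundary}

\begin{lem}\label{start2}
If $n\geq3$, there exists a matched pair.
\end{lem}

\begin{proof}
Let $f_0\in C_0^\infty(\Gamma)$ be nonnegative, not identically zero, and zero on a nonempty open set $V\subset\Gamma$. Then $u_i^{f_0}>0$ in $X_i$, and $u_i^{f_0}=t^n(\mc S_if_0+O(t))$ over $V$. If $\mc S_1f_0$ vanished on $V$, then $u_1^{f_0}$ would vanish near $V$, which is impossible. So we can fix $y_*\in V$ with $\mc S_1f_0(y_*)=\mc S_2f_0(y_*)>0$. With $f_1,\dots,f_n$ as in Lemma \ref{start},
\[
x_i=\big((u_i^{f_0})^{1/n},u_i^{f_1},\dots,u_i^{f_n}\big)
\]
is a smooth chart from a neighbourhood of $y_*$ onto a half-ball. Transport everything to this half-ball, and put $A^{\alpha\beta}=(x^0)^{-2}\langle dx^\alpha,dx^\beta\rangle_g$. This matrix is smooth and positive definite up to the face. By Lemma \ref{taylor} and \eqref{transfer}, $x_1-x_2=O(t^\infty)$, and both $A_1-A_2$ and $u_1^f-u_2^f$ vanish to infinite order at the face.

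The functions $(x^0)^n,x^1,\dots,x^n$ are harmonic. Hence $\Delta x^0=(1-n)x^0A^{00}$ and
\[
\Delta=(x^0)^2A^{\mu\nu}\pl_\mu\pl_\nu+(1-n)x^0A^{00}\pl_0 .
\]
The Christoffel symbols of $g$, multiplied by $x^0$, are smooth functions of $(A,x^0\pl A)$. Apply \eqref{bochner} to $x^\alpha,x^\beta$ and divide by $(x^0)^2$. The result is $\Delta A=Q(A,x^0\pl A)$, with a smooth $Q$ depending only on $n$.

Subtracting as in Lemma \ref{rigid}, we see that $w=A_1-A_2$ satisfies $|\Delta_1w|\leq C(|w|+|dw|_{g_1})$ near the origin. By (c), $g_1=g_2$ on a smaller half-ball. There each $u_1^f-u_2^f$ is harmonic, so it vanishes by (c) and Theorem \ref{uc}. Thus $x_2^{-1}\circ x_1$ provides matched pairs.
\end{proof}

\subsection{Proof of Theorem \ref{th2}}
Suppose first that $n\geq3$. The proof of Proposition \ref{global} used only the continuity of $u_i^f$ on the compact space $\bar X_i$, the maximum principle, Lemma \ref{rigid} in interior balls, and Lemma \ref{runge}. All of these are available here. With Lemma \ref{start2}, we obtain an isometry $J:X_1\to X_2$ such that $u_2^f\circ J=u_1^f$.

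Suppose next that $n=1$. Then $g_i$ and $\bar g_i=\rho_i^2g_i$ have the same harmonic functions, and $-\mc S_i$ is the DN map of $\bar g_i$. In the definition of a matched pair, replace isometries by conformal maps, with no condition on orientation.

To find a first pair, take $y_*$ and $f_0$ as in Lemma \ref{start}. Complete $u_i^{f_0}$ to a conformal chart $x_i$ by a harmonic conjugate vanishing at $y_*$. The derivative of this conjugate along $\Gamma$, with respect to the common arc length, is $\pm\mc S_if_0$. So for a suitable choice of signs, the conformal map $F=x_2^{-1}\circ x_1$ fixes $\Gamma$ pointwise near $y_*$. It then preserves the unit normal there, because $h_1=h_2$. Thus $u_2^f\circ F$ and $u_1^f$ are harmonic with the same Cauchy data, and they coincide.

In the proof of Proposition \ref{global}, only the choice of charts at $p$ and $q$ changes. A vector space is not the union of two proper subspaces, so by Lemma \ref{runge} some $f$ satisfies both $du_1^f(p)\neq0$ and $du_2^f(q)\neq0$. Take conformal charts $z_i$ with $\re z_i=u_i^f$, whose imaginary parts vanish at $p$ and $q$ respectively. Near $p_k$, the map $J$ is conformal and preserves real parts. It therefore reads $z\mapsto z+\ii c_k$ or $z\mapsto\bar z+\ii c_k$, with $c_k$ real and $c_k\to0$. For large $k$ this formula extends $J$, from a neighbourhood of $p_k$, to a fixed disc around $p$. The extension matches the harmonic functions by Theorem \ref{uc}, so $p\in U$. We obtain a conformal diffeomorphism $J:X_1\to X_2$. It is an isometry by the Schwarz--Pick lemma, since both metrics are complete of curvature $-1$.

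It remains, for every odd $n$, to extend $J$ to the boundary. Take $\theta\in C_0^\infty(X_2)$ nonnegative and not identically zero, and put $b_2=G_2\theta$ and $b_1=G_1(\theta\circ J)$. The maximum principle gives $b_i>0$ and $b_1=b_2\circ J$. By \eqref{indicial}, $t^n+Ct^{n+1}$ is subharmonic in a thin collar when $C$ is large, and comparison with it gives $b_i\geq c\rho_i^n$.

Hence $b_i^{2/n}g_i$ is a smooth metric on $\bar X_i$, and $J$ is an isometry between the interiors for these two metrics. As at the end of Section \ref{compact}, $J$ extends to a diffeomorphism $\bar X_1\to\bar X_2$ which is the identity on $\Gamma$. \qed

\end{document}
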